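# Optimal Relations between Two- and Three-Dimensional Local Porosity Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Virgin, Haslund and Hilfer proposed to estimate the local porosity distribution of a cube of side $L$ by that of a square in a plane-section, chosen to have the same variance. We determine the error of this rescaling, and the smallest error that any method based on sections can have. For isotropic media generated from a Poisson process by a rule of finite range, the best rescaling of lengths has total variation error $(c+o(1))L^{-3/2}$, with an explicit $c$ that is in general positive. A skewness correction measured on the same section reduces the error to $O(L^{-3})$. This order is optimal, because each such medium has an isotropic twin with identically distributed sections whose distribution differs by order $L^{-3}$. More generally, probes that can cover any $m$ points, but not $m+1$, give the optimal order $L^{-3(m-1)/2}$. This settles the question for serial sections and for anisotropic media. Finally, we construct an isotropic mixing medium that has exactly the sections of the overlapping sphere model, but for which every rescaling of lengths fails.

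## 1 Introduction

Local porosity distributions (LPDs) describe how the pore fraction of a measurement cell fluctuates, and they are an input to effective medium calculations of transport [1]. The cells of interest are three-dimensional, while the available images are often plane-sections. Virgin, Haslund and Hilfer [2] argued from the central limit theorem that a cube and a square with equal porosity variances have nearly the same LPD, if the medium is homogeneous and isotropic with a finite correlation length. They supported this by measurements, but gave no error estimate.

Two lines of work bear on the problem. The first concerns fluctuations in a fixed dimension. It includes volume fraction distributions [3], higher moments of point counts [4], normal approximation for Boolean models [5, 6], and Edgeworth expansions under smoothness conditions [7, 8].

The second concerns the information contained in sections. Two- and three-point functions of an isotropic medium can be measured in a plane [9], and sections are widely used for reconstruction [10, 11]. On the other hand, different ellipsoid populations [12] and different polytopes [13] can have identically distributed sections. Numerical work shows that matching a list of planar statistics does not fix transport properties [14]. To our knowledge, none of these works determines how accurately sections can fix a three-dimensional LPD.

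This paper has two aims: to improve the rescaling of [2], and to prove that no further improvement in order is possible. Sections 2 and 3 provide cumulant estimates and an Edgeworth expansion. Section 4 finds the error of the rescaling and corrects it. Section 5 constructs media with identical sections. The last sections treat overlapping spheres, serial sections and anisotropic media.

The main result is that plane-sections determine the LPD of a cube of side $L$ up to an error of order exactly $L^{-3}$, whereas a rescaling of lengths in general achieves only $L^{-3/2}$. The lower bound holds at every medium of the class considered, and it applies to every method, including one that knows the complete probability law of the section.

## 2 Basic Concepts and Expressions for the Cumulants

A medium is a jointly measurable random function $\chi:\mathbf R^3\to\{0,1\}$, equal to one in pore-space. Its *law on a set* $T$ is the family of joint distributions of $\chi$ at finitely many points of $T$. Expectations are written $\langle\cdot\rangle$. All media are homogeneous, with bulk porosity $0<\bar\phi<1$. We use the standard facts that such a field is continuous in probability, and that a field continuous in probability has a measurable version.

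A medium has *finite range* $\xi$ if its restrictions to any two sets more than $\xi$ apart are independent. It is *local* if
$$\chi(x)=f\big((\eta-x)\cap B(0,R)\big).$$
Here $\eta$ is a homogeneous Poisson process with independent marks in a standard Borel space, $B(x,R)$ is a ball, and $f$ is any measurable rule. A local medium has range $2R$. Examples are overlapping spheres, Boolean models with bounded grains, Matérn hard spheres, and thresholded shot noise with a kernel of bounded support.

The measurement cell $K$ is the cube $[0,L]^3$ for $d=3$, and the square $[0,L]^2\times\{0\}$ for $d=2$. Put $n=L^d$ and $V=\int_K\chi$. The LPD $\mu_d(\phi;L)$ is the law of $V/n$, and $v_d(L)$ is its variance. We use the total variation norm $\|\mu\|=\sup_{|F|\le1}|\int F\,d\mu|$, which for a density is $\int|\mu|\,d\phi$. The deviation considered in [2] is
$$\Delta(L,L')=\|\mu_3(\cdot\,;L)-\mu_2(\cdot\,;L')\|.$$

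Let $C_j(x_1,\dots,x_j)$ be the joint cumulant of $\chi(x_1),\dots,\chi(x_j)$. The $j$-th cumulant of $V$ is
$$\kappa_j=\int_{K^j}C_j(x_1,\dots,x_j)\,dx_1\cdots dx_j.\tag{1}$$
In a medium of finite range, $C_j$ vanishes whenever the points split into two groups more than $\xi$ apart. Hence
$$\kappa_j=s_{j,d}L^d+O(L^{d-1}),\qquad s_{j,d}=\int_{(\mathbf R^d)^{j-1}}C_j(0,x_2,\dots,x_j)\,dx_2\cdots dx_j.\tag{2}$$
We abbreviate $s=s_{2,3}$. Constants in error terms may depend on the medium, but not on $L$.

We also need a bound uniform in $j$. Suppose that $N$ variables bounded by one have a dependency graph of maximal degree $D$, meaning that subfamilies joined by no edge are independent. Then the $j$-th cumulant of their sum is at most $2^{j-1}j^{j-2}N(D+1)^{j-1}$ in absolute value [15, Theorem 9.1.7]. Cutting $K$ into $\lceil L\rceil^d$ equal subcells gives a constant $A$ such that
$$|\kappa_j|\le j!\,A^j n\qquad(j\ge2,\ L\ge1).\tag{3}$$
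The standardized cumulants are $\lambda_j=\kappa_j/\kappa_2^{j/2}$.

## 3 Corrections to the Central Limit Theorem

An expansion in total variation requires some smoothness of the law of $V$. For local media this need not be assumed, because grains cut by the boundary of the cell supply it. The proof uses the classical device of splitting off a smooth component; see [16].

**Lemma 1.** *In a local medium $s_{2,d}>0$ for $d=2,3$. The law of $V$ is a sum $M+M'$ of positive measures such that, for all $\delta,q>0$,*
$$\|M'\|+\int_{|t|\ge\delta}|\hat M(t)|\,dt=O(L^{-q}).\tag{4}$$

*Proof.* Exchanging the phases if necessary, assume $f(\emptyset)=0$. For a finite configuration $\omega$, let $P(\omega)$ be the set of points of $\mathbf R^d$ (the plane of $K$ if $d=2$) that would be pore if $\omega$ were the whole configuration. Write $|\cdot|$ for $d$-dimensional volume.

Take $\omega=\eta\cap B(0,R+1)$. Then $P(\omega)\subset B(0,b)$ with $b=2R+1$. In the unit ball $P(\omega)$ agrees with the true pore-space. So there is an $a>0$ such that $|P(\omega)|\ge a$ with positive probability.

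Now slide $\omega$ along the first axis. The function
$$u\mapsto|(P(\omega)+ue_1)\cap\{x_1\ge0\}|$$
increases from $0$ to $|P(\omega)|$ on $[-b,b]$, with Lipschitz constant at most $(2b)^{d-1}$. If $u$ is uniform on $[-b,b]$, the law of its value therefore dominates $(2b)^{-d}$ times Lebesgue measure on $[0,|P(\omega)|]$.

Let $D=B(0,3R+2)$. For each such $u$, the set $D\setminus B(ue_1,R+1)$ is free of Poisson points with probability bounded below. Thus the law of $\eta\cap D$ dominates a fixed multiple of the law of $\omega+ue_1$. Averaging over $u$, we find that the law of
$$Y=|P(\eta\cap D)\cap\{x_1\ge0\}|$$
dominates $p$ times the uniform law on $[0,a]$, for some $p>0$.

Choose $N\ge cL^{d-1}$ points $z_i$ on the face $x_1=0$ of $K$, such that the balls $B(z_i,5R+2)$ are disjoint and meet no other face. Call $i$ *isolated* if $B(z_i,5R+2)\setminus(D+z_i)$ contains no Poisson point. These events are independent, with a common probability $p'>0$.

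Condition on the set of isolated indices, and on all Poisson points outside their balls $D+z_i$. For isolated $i$, the value of $\chi$ within distance $R$ of $D+z_i$ depends only on the points in that ball. Elsewhere it does not depend on them. So $V$ is a constant plus a sum of independent copies of $Y$, one for each isolated index.

Each copy can be generated by a coin toss that selects, with probability $p$, a uniform variable on $[0,a]$. The number $J$ of uniform summands is binomial with parameters $N$ and $pp'$. Let $M$ be the law of $V$ restricted to the event $J\ge Npp'/2$. Then
$$\|M'\|\le e^{-c'N},\qquad|\hat M(t)|\le\left|\frac{\sin(at/2)}{at/2}\right|^{Npp'/2},$$
and (4) follows.

Finally, repeat the conditioning with $cL^d$ balls centred in $K$ and away from its faces. The summands are now copies of $|P(\eta\cap D)|$, which is not constant. The expected conditional variance of $V$ is at least $c''L^d$, so $s_{2,d}>0$. ∎

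Let $g$ be the standard normal density and $\mathrm{He}_j=(-1)^jg^{(j)}/g$ the Hermite polynomials. Put
$$G_t(z)=\exp\sum_{j\ge3}\frac{\lambda_j(it)^j}{j!}z^{j-2}.$$
For $m\ge2$, the Edgeworth density $e_m$ is defined by its Fourier transform. This is $e^{-t^2/2}$ times the Taylor polynomial of $G_t$ of degree $m-2$, evaluated at $z=1$. Thus
$$e_2=g,\qquad e_3=g\,(1+\lambda_3\mathrm{He}_3/6).$$
For $m\ge3$, the density $e_m$ involves only $\lambda_3,\dots,\lambda_m$, and $\lambda_m$ enters only through the term $\lambda_m\mathrm{He}_m\,g/m!$.

**Lemma 2.** *In a local medium, let $W=(V-\kappa_1)/\sqrt{\kappa_2}$. For $d=2,3$ and every $m\ge2$,*
$$\|\mathrm{Law}(W)-e_m\|=O(n^{-(m-1)/2}).\tag{5}$$
*For $d=3$ the same holds in any medium of finite range with $s>0$, if $V$ is replaced by $V+Z\log L$ with $Z$ an independent standard normal variable.*

*Proof.* The added variable changes only $\kappa_2$, by $\log^2L$. It gives (4) with $M'=0$, since $|\hat M(t)|\le\exp(-\tfrac12t^2\log^2L)$. In both cases we therefore have (3), (4) and $\kappa_2\asymp n$. In particular $|\lambda_j|/j!\le B^jn^{1-j/2}$ for some $B$, and
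$$|\log G_t(z)|\le B^2t^2\sum_{p\ge1}\big(B|tz|/\sqrt n\big)^p.$$
For small fixed $\delta$ and $|t|\le\delta\sqrt n$, the characteristic function of $W$ is $\psi(t)=e^{-t^2/2}G_t(1)$, and $|\psi(t)|\le e^{-t^2/4}$.

For small fixed $c$ we also have $|G_t(z)|\le e$ on the disc $|z|\le c\sqrt n(1+|t|)^{-3}$. If $|t|\le n^{1/8}$ and $n$ is large, the radius of this disc exceeds two. Cauchy's estimate then gives
$$|\psi(t)-\hat e_m(t)|\le Cn^{-(m-1)/2}(1+|t|)^{3(m-1)}e^{-t^2/2}.$$

The integral of $|\psi|$ over $n^{1/8}\le|t|\le\delta\sqrt n$ decays faster than any power of $n$. So does the integral of $|\hat e_m|$ over $|t|\ge n^{1/8}$. Let $M_0$ be the part of $\mathrm{Law}(W)$ corresponding to $M$. By (4), replacing $\psi$ by $\hat M_0$ on $|t|\le\delta\sqrt n$ has a negligible effect, and the integral of $|\hat M_0|$ over the remaining frequencies is negligible too. Fourier inversion shows that $M_0$ has a density uniformly within $O(n^{-(m-1)/2})$ of $e_m$.

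Apply this with $m+1$ in place of $m$, and integrate over $|x|\le n^{1/4}$. The error is $O(n^{-m/2+1/4})$. The region $|x|>n^{1/4}$ is negligible, because every moment of $W$ is bounded and $e_{m+1}$ has Gaussian tails. Since $\|e_{m+1}-e_m\|=O(n^{-(m-1)/2})$, we obtain (5). ∎

## 4 Scaling of Lengths and Porosities

In an isotropic medium any three points can be moved into a given plane. So $C_2$ and $C_3$ are planar observables [9]. By (1), the variance and skewness of the cube can be computed from one section for every $L$.

Write $\gamma_d(L)$ for the skewness $\lambda_3$ in dimension $d$. By (2),
$$\gamma_d(L)=\big(\beta_d+o(1)\big)\sqrt{v_d(L)},\qquad\beta_d=\frac{s_{3,d}}{s_{2,d}^2}.\tag{6}$$
Matching variances thus leaves a skewness mismatch unless $\beta_2=\beta_3$.

**Theorem 1.** *Consider an isotropic local medium, and let $L\to\infty$.*

*(a) The best rescaling of lengths has the error*
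$$\inf_{L'>0}\Delta(L,L')=\left(\frac{1+4e^{-3/2}}{3\sqrt{2\pi}}\,|\beta_3-\beta_2|\sqrt s+o(1)\right)L^{-3/2}.\tag{7}$$
*Variance matching attains this asymptotic value.*

*(b) Put $x=(\phi-\bar\phi)/\sqrt{v_3(L)}$. The following approximation, which uses planar data alone, has error $O(L^{-3})$ in total variation:*
$$\mu_3(\phi;L)\approx\frac{g(x)}{\sqrt{v_3(L)}}\left[1+\frac{\gamma_3(L)}6(x^3-3x)\right].\tag{8}$$

*(c) Suppose $\beta_2\beta_3\ne0$. For large $L$ choose $L''\asymp L^{3/2}$ with $|\gamma_2(L'')|=|\gamma_3(L)|$, and put*
$$\alpha=\mathrm{sign}(\beta_2\beta_3)\sqrt{v_3(L)/v_2(L'')}.$$
*Then $\alpha\to\beta_2/\beta_3$, and the following rescaling also has error $O(L^{-3})$:*
$$\mu_3(\phi;L)\approx\frac1{|\alpha|}\,\mu_2\!\left(\bar\phi+\frac{\phi-\bar\phi}{\alpha};L''\right).\tag{9}$$

*Proof.* Part (b) is Lemma 2 with $m=3$.

For (c), the function $\gamma_2(L')$ is continuous for large $L'$ and asymptotic to a nonzero multiple of $1/L'$. Hence $L''$ exists, and (6) gives the limit of $\alpha$. The two sides of (9) have the same mean, variance and skewness. By Lemma 2 both lie within $O(L^{-3})$ of (8).

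For (a), continuity and (2) give an $L'\asymp L^{3/2}$ with $v_2(L')=v_3(L)$. For this choice Lemma 2 yields
$$\Delta(L,L')=\tfrac16|\gamma_3(L)-\gamma_2(L')|\,\|\mathrm{He}_3\,g\|+O(L^{-3}).$$
The norm is the total variation of the function $g''$, which is $2g(0)+8g(\sqrt3)$. With (6) this gives the right side of (7).

It remains to exclude a better choice. Let $L'$ come within $L^{-2}$ of the infimum, so that $\Delta(L,L')\to0$. Then $\mu_2(\cdot\,;L')$ concentrates at $\bar\phi$, and $v_2(L')\to0$.

This forces $L'\to\infty$. Indeed, tiling a square by smaller squares gives $v_2(NL')\le v_2(L')$ for every integer $N\ge1$. Together with $s_{2,2}>0$, this bounds $v_2$ below on bounded sets of $L'$.

Both LPDs are now asymptotically normal in total variation, so $\theta^2=v_2(L')/v_3(L)\to1$. Taking the odd part about $\bar\phi$ does not increase the norm, and it removes the two Gaussian terms. By Lemma 2,
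$$\Delta(L,L')\ge\tfrac16\left\|\gamma_3(L)(\mathrm{He}_3\,g)(x)-\gamma_2(L')\theta^{-1}(\mathrm{He}_3\,g)(x/\theta)\right\|-O(L^{-3}).$$
Equation (6) and $\theta\to1$ give the same asymptotic value as before. ∎

Part (a) is consistent with the observation in [2] that minimizing $\Delta$ and matching variances select nearly the same $L'$. In (8) and (9) the finite-cell cumulants (1) must be used, since the surface terms in (2) can exceed the accuracy sought.

## 5 Media with Identical Sections

A plane is one of several possible probes, and we treat them together. Let $\mathcal T$ be a family of subsets of $\mathbf R^3$, invariant under translations and dilations. The *data* of a medium are its laws on the members of $\mathcal T$. We say that $\mathcal T$ has *order* $m\ge1$ if two conditions hold.

1. Any $m$ points lie in one member of $\mathcal T$.
2. With $k=m+1$, there are points $y_1,\dots,y_k$ and an $\varepsilon>0$ such that $\max_i\mathrm{dist}(y_i,T)\ge\varepsilon$ for all $T\in\mathcal T$.

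The $y_i$ are necessarily distinct. We may assume that they lie in the unit ball and are at least $\varepsilon$ apart, so that $\varepsilon\le2$. Planes have order three, with the $y_i$ at the corners of a tetrahedron.

We now modify a medium of range $\xi$ without changing its data. The modification is a spatial form of the familiar parity construction, in which any $k-1$ of $k$ variables are independent but all $k$ are not.

Start from an independent Poisson process of unit intensity, and delete every point that has a neighbour within distance four. For a length $\ell$, replace each survivor $z$ by the *cluster* of $k$ *sites*
$$\ell(z+Uy_i),\qquad i=1,\dots,k,$$
with centre $\ell z$. If the medium is isotropic and $\mathcal T$ is rotation invariant, the $U$ are independent uniform rotations. Otherwise $U$ is the identity. The clusters have an intensity $\nu>0$, and distinct sites are at least $\varepsilon\ell$ apart.

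Let $h(y)$ be a fixed function of the medium in $B(y,r)$, seen from $y$, with $|h|\le1$ and $\langle h\rangle=0$. In the isotropic case it is to be rotation invariant. Assume
$$\varepsilon\ell>2r+3\xi.$$
For a cluster $c$, put $H_c=\prod_{y\in c}h(y)$. For a bounded function $F$ of the medium on a bounded set $A$, define
$$\langle F\rangle^\sim=\mathbf E\Big\langle F\prod_c(1+H_c)\Big\rangle.\tag{10}$$
Here $\mathbf E$ averages over the clusters, and the product runs over those with centres within $3\ell$ of $A$. Call a site *near* $A$ if it is within $r+\xi$ of $A$.

**Lemma 3.** *Equation (10) defines a homogeneous medium $\tilde\chi$ of finite range. It has the same law as $\chi$ on any set that no cluster can have all its sites near. In particular it has the same data. It is isotropic in the isotropic case, and it is local if $\chi$ is local and $\xi=2R$.*

*Proof.* If $y$ is not near $A$, then $h(y)$ is independent of $F$ and all the other $h(y')$ taken together. Since $\langle h(y)\rangle=0$, the factor of any cluster containing such a site can be inserted into or removed from (10) without effect. The weights are nonnegative with mean one, so (10) defines a consistent family of probability laws.

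The same observation proves the statement about unchanged laws. It applies to every $T\in\mathcal T$, because each cluster has a site at distance at least $\varepsilon\ell>r+\xi$ from $T$.

The construction commutes with translations, and with rotations in the isotropic case. The number of factors in (10) is bounded for fixed $A$. So $\tilde\chi$ inherits continuity in probability and has a measurable version.

Consider two sets more than $20\ell$ apart. Their weights involve regions of the medium more than $\xi$ apart, and disjoint regions of the auxiliary Poisson process. Hence (10) factorizes, and $\tilde\chi$ has finite range.

If $\chi$ is local, $h(y)$ depends only on $\eta\cap B(y,r+R)$, and these balls are disjoint. In the $k$ balls of each cluster, replace $\eta$ by a fresh sample from the Poisson law weighted by $1+H_c$. This sample can be drawn using an extra mark on the auxiliary point. Applying $f$ to the modified configuration realizes (10) by a rule of finite range on the union of the two marked Poisson processes. ∎

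We call $\tilde\chi$ a *twin* of $\chi$.

**Theorem 2.** *Let $\mathcal T$ have order $m$, and let $\chi$ be any local medium.*

*(a) The data determine $\kappa_1,\dots,\kappa_m$. For $m\ge2$, the resulting density $e_m$, expressed in porosity units, approximates $\mu_3(\cdot\,;L)$ with error $O(L^{-3(m-1)/2})$.*

*(b) There are a local medium $\tilde\chi$ with the same data and a constant $c>0$ such that*
$$\|\mu_3(\cdot\,;L)-\tilde\mu_3(\cdot\,;L)\|=(c+o(1))\,L^{-3(m-1)/2}.\tag{11}$$
*If $\chi$ is isotropic and $\mathcal T$ is rotation invariant, then $\tilde\chi$ is isotropic.*

*Both statements remain true with "local" replaced by "of finite range with $s>0$", if the LPDs are first convolved with a normal law of standard deviation $L^{-3}\log L$.*

*Proof.* By condition 1 the data contain $C_1,\dots,C_m$. Part (a) follows from (1) and Lemma 2.

For (b), take $r=0$ and $h(y)=\chi(y)-\bar\phi$. Insert $F=\prod_{j=1}^q(\chi(x_j)-\bar\phi)$ with $q\le k$ into (10), and expand the product over clusters.

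A term containing some $H_c$ vanishes unless each of its sites is within $\xi$ of some $x_j$. Sites are more than $3\xi$ apart, so no $x_j$ can serve two of them. Therefore nothing changes for $q<k$. For $q=k$ only single clusters contribute, with sites and points paired one to one. Different pairs are more than $\xi$ apart and hence independent. Thus
$$\langle F\rangle^\sim-\langle F\rangle=\mathbf E\sum_c\sum_\sigma\prod_{j=1}^kC_2\big(x_j,\sigma(j)\big),$$
where $\sigma$ runs over the bijections from $\{1,\dots,k\}$ to the sites of $c$.

Integrate over $K^k$ and put $u(y)=\int_KC_2(x,y)\,dx$. This function is bounded. It equals $s$ at depth greater than $\xi$ inside $K$, and it vanishes at distance greater than $\xi$ from $K$. The lower moments of $V$ agree in the two media, so the $k$-th cumulants differ by the same amount as the $k$-th central moments:
$$\tilde\kappa_k-\kappa_k=k!\,\mathbf E\sum_c\prod_{y\in c}u(y)=k!\,\nu s^kL^3+O(L^2).\tag{12}$$

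For $m\ge2$, apply Lemma 2 at order $k$ to both media. The densities $e_k$ differ only by $(\tilde\lambda_k-\lambda_k)\mathrm{He}_k\,g/k!$, and the remainders are $O(L^{-3m/2})$. This proves (11) with
$$c=\nu\,s^{k/2}\,\|\mathrm{He}_k\,g\|.$$
For $m=1$, equation (12) gives $\tilde s=s+2\nu s^2$. Then $c$ is the distance between centred normal laws with variances $s$ and $\tilde s$.

For general media of finite range, use the second statement of Lemma 2 throughout. ∎

Any method based on the data returns the same answer for $\chi$ and $\tilde\chi$. For at least one of them its error is at least half of (11). With $m=3$, this shows that the order $L^{-3}$ in Theorem 1 is optimal.

The smoothing in the last statement of Theorem 2 is far finer than the width $L^{-3/2}$ of the LPD. It is not needed for the lower bound, since convolution cannot increase the norm.

## 6 The Overlapping Sphere Model

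Let the matrix consist of unit spheres with Poisson centres of density $\rho$. The probability that $x_1,\dots,x_j$ are all pore is $\exp(-\rho|\bigcup_iB(x_i,1)|)$. Expanding in $\rho$ gives
$$C_j=(-1)^j\rho\,\Big|\bigcap_iB(x_i,1)\Big|+O(\rho^2),\qquad j=2,3.$$
Consequently
$$s_{j,3}=(-1)^j\rho\Big(\frac{4\pi}3\Big)^j+O(\rho^2),\qquad s_{j,2}=(-1)^j\rho\int_{-1}^1\pi^j(1-z^2)^j\,dz+O(\rho^2).$$
The integrals are $16\pi^2/15$ and $32\pi^3/35$, so
$$\lim_{\rho\to0}\frac{\beta_2}{\beta_3}=\frac{(4/3)(32/35)}{(16/15)^2}=\frac{15}{14}.$$

The $s_{j,d}$ are entire functions of $\rho$. Hence $\beta_2$ and $\beta_3$ are distinct and nonzero at all small densities, and at all densities outside a discrete set. At these densities the best rescaling of lengths has error of order exactly $L^{-3/2}$, while (9) has error $O(L^{-3})$.

The correlation length of this model is identified in [2] with the sphere diameter, beyond which $C_2$ vanishes. The next result shows that a finite correlation length in this sense does not suffice for the rescaling relation. Its proof works through successive scales, as do the counterexamples to the central limit theorem for $N$-tuplewise independent sequences [17, 18]. Here the entire law on every plane is preserved.

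**Theorem 3.** *For every $\rho>0$ there is a homogeneous, isotropic, mixing medium with the same law on every plane as the overlapping sphere model, and with the following property. Along a sequence $L_j\to\infty$, its LPD $\mu_3^\infty$ satisfies*
$$\liminf_j\|\mu_3^\infty(\cdot\,;L_j)-\mu_3(\cdot\,;L_j)\|>0,\qquad\liminf_j\inf_{L'}\|\mu_3^\infty(\cdot\,;L_j)-\mu_2(\cdot\,;L')\|>0.$$
*Here $\mu_3$ belongs to the sphere model, and $\mu_2$ is common to both media.*

*Proof.* We first treat one scale. Let $\chi$ be isotropic and of finite range, with $s>0$. Use the tetrahedral clusters for planes, with $\ell=L/4$ and $r=\varepsilon\ell/4$. Put
$$W_L=\frac{V-\bar\phi L^3}{\sqrt{sL^3}},\qquad Z(y)=\frac{\int_{B(y,r)}(\chi-\bar\phi)}{\sqrt{s|B(y,r)|}},\qquad h(y)=\frac{\sin Z(y)-\langle\sin Z(y)\rangle}2.$$
Lemma 3 applies for large $L$. The number of clusters in (10) for $A=K$ is at most an absolute constant $N_0$.

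Fix the clusters in units of $L$. The argument for (2) shows that linear combinations of $W_L$ and the $Z(y)$ have cumulants of order $j\ge3$ that are $O(L^{3-3j/2})$. These variables therefore converge to jointly normal variables of unit variance. The $Z(y)$ are independent, and their limiting covariances with $W_L$ are
$$a_y=\frac{|K\cap B(y,r)|}{\sqrt{|K|\,|B(y,r)|}}\ge0.$$
For standard normal $Z$ we have $\langle e^{iaZ}\sin Z\rangle=i\,e^{-(a^2+1)/2}\sinh a$. So for any union $S$ of clusters,
$$\Big\langle e^{iW_L}\prod_{y\in S}h(y)\Big\rangle\longrightarrow e^{-1/2}\prod_{y\in S}\Big(\tfrac i2e^{-1/2}\sinh a_y\Big).$$

The number of sites in $S$ is a multiple of four, so every such limit is nonnegative. With positive probability some cluster has all four balls inside $K$, and its term is strictly positive. By bounded convergence,
$$\langle\cos W_L\rangle^\sim\longrightarrow e^{-1/2}+2c_0,$$
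where $c_0>0$ does not depend on $\chi$. Also $\langle W_L^4\rangle^\sim\le2^{N_0}\langle W_L^4\rangle\le2^{N_0+2}$ for large $L$.

We now iterate. Let $\chi_0$ be the sphere model and $L_0=1$. Let $\chi_j$ be the above twin of $\chi_{j-1}$ at a scale $L_j\ge2L_{j-1}$. All these media are isotropic, have finite range, and have the same law on planes. In particular they share $\bar\phi$, $C_2$ and $s$. Choose $L_j$ so large that
$$\langle\cos W_{L_j}\rangle_j\ge e^{-1/2}+c_0,\qquad\langle W_{L_j}^4\rangle_j\le2^{N_0+2},\tag{13}$$
and so that no set of diameter at most $2L_{j-1}$ can have two sites of step $j$ near it. The last requirement can be met because $\varepsilon\ell-2r=\varepsilon L_j/8$.

By Lemma 3, the steps after the $j$-th leave unchanged the law on any union of two sets of diameter at most $2L_j$. Thus the laws on bounded sets are eventually constant. They define a homogeneous isotropic medium $\chi_\infty$ with the original law on planes. It has a measurable version because $C_2$ is unchanged. Any two fixed bounded sets become exactly independent when moved far enough apart, so $\chi_\infty$ is mixing.

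The cube of side $L_j$ has diameter less than $2L_j$, so (13) holds in $\chi_\infty$. In the sphere model $\langle\cos W_L\rangle\to e^{-1/2}$. This proves the first inequality of the theorem.

Suppose that the second fails along a subsequence, with lengths $L_j'$. Since $\mu_3^\infty$ has variance $v_3(L_j)\to0$, the argument in Theorem 1(a) gives $L_j'\to\infty$. The planar LPDs are then asymptotically normal. By tightness, a further subsequence of $W_{L_j}$ converges to a centred normal law, possibly degenerate. The variances of $W_{L_j}$ tend to one and the fourth moments are bounded, so the limit has variance one. Then $\langle\cos W_{L_j}\rangle\to e^{-1/2}$, contradicting (13). ∎

## 7 Serial Sections and Anisotropic Media

Theorem 2 reduces the optimal accuracy of an experimental design to the order of its probe family. In the table, a probe made of several planes is observed jointly, with known and freely variable positions.

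| Probes | $m$ | Optimal order of error |
|---|---|---|
| Lines, all directions | $2$ | $L^{-3/2}$ |
| Planes, all orientations | $3$ | $L^{-3}$ |
| At most $N$ parallel planes, all orientations | $N+2$ | $L^{-3(N+1)/2}$ |
| At most $N$ arbitrary planes | $3N$ | $L^{-3(3N-1)/2}$ |
| Planes parallel to a fixed axis | $2$ | $L^{-3/2}$ |
| At most $N$ horizontal planes | $N$ | $L^{-3(N-1)/2}$ |
| Single planes, finitely many orientations | $1$ | $1$ |

The first four rows hold both in the isotropic class and in the class of all local media. The last three refer to the latter class.

To verify the orders, note that probes approaching a finite set of points arbitrarily closely would, by compactness, yield a probe containing it. It therefore suffices to check that any $m$ points can be covered and that $m+1$ generic points cannot. This is immediate except in the third row.

In that row, one plane covers three points and each further plane covers one more. Conversely, suppose that $N+3$ points lie on at most $N$ parallel planes, and join the points in each plane by a path. This gives at least three segments that form no cycle and are all orthogonal to one normal. For generic points any three such segments are linearly independent, which is a contradiction.

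Each additional serial section thus gains exactly a factor $L^{-3/2}$. The table also refines the statement in [2] that anisotropic media require a three-dimensional measurement. Separate sections in finitely many orientations do not even fix the variance. Separate sections in all orientations give the same order of accuracy as in the isotropic case.

## 8 Conclusion

We have determined how accurately sections fix a three-dimensional local porosity distribution. For isotropic local media, variance matching is asymptotically the best rescaling of lengths, and its error is given by (7). The corrections (8) and (9) reduce the error from order $L^{-3/2}$ to order $L^{-3}$, using the same section. The remaining error comes from the fourth cumulant, which no plane can reveal, and no method can improve its order. For general probes the exponent is fixed by the number of points that one probe can cover.

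The results are asymptotic in $L$. They assume that the law on the probes is known exactly, so the sampling error of a finite micrograph has to be added in practice. They also assume a finite range of dependence in space. Theorem 3 shows that some such three-dimensional assumption is necessary, and that plane-sections cannot verify it.
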